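\documentclass[10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Large deviations of the facilitated exclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the facilitated exclusion process a particle can jump only when it is pushed by a neighbour, so that regions of density below one half are frozen and are invaded irreversibly by the active phase. We prove a dynamic large-deviation principle for the density and current on a ring, with matching bounds, for arbitrary initial profiles and with no assumption on the free boundary. The rate functional is a quadratic action whose mobility vanishes on the whole frozen phase.
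\end{abstract}

\section{Introduction}

Macroscopic fluctuation theory predicts that the fluctuations of a diffusive particle system are governed by a quadratic action built from two transport coefficients \cite{BDGJL15}. For the symmetric simple exclusion process this is a theorem of Kipnis, Olla and Varadhan \cite{KOV89}, whose method has been carried over to many other models. The method uses two features: a nearly invariant reference measure that charges all configurations, and a mobility that vanishes only at the extreme densities.

Systems with an absorbing phase have neither. Part of the system is frozen, the active part invades it irreversibly, and the free boundary between the two is itself subject to fluctuations. The basic conservative example is the facilitated exclusion process \cite{RPV00}. We determine its dynamic large deviations in one dimension.

\paragraph{Facilitated exclusion.}
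Place $N$ particles on a ring of $L\ge N$ sites, at most one per site, and assume that
\[
\lambda_N:=L/N\to\lambda\in[1,\infty).
\]
A particle jumps to an empty neighbouring site at rate $N^2$, provided that its other neighbouring site is occupied. In terms of the occupation variables $\omega_z$, the transitions are
\[
110\to101\qquad\text{and}\qquad 011\to101 .
\]
Isolated particles cannot move, and two adjacent holes can be separated but never brought together. On large scales the density solves the Stefan problem
\begin{equation}\label{eq:stefan}
\rho_t=a(\rho)_{xx},\qquad a(\rho):=(2-1/\rho)_+ .
\end{equation}
This was proved for supercritical profiles in \cite{BESS20} and in the presence of both phases in \cite{BES21}. Earlier particle derivations of Stefan problems include \cite{Fun99,GQ00}.

\paragraph{Height function.}
We lift the ring periodically to $\ZZ$ and label the particles so that $X_i<X_{i+1}$ and $X_{i+N}=X_i+L$. Define
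\[
\phi_N(t,z/N):=N^{-1}\max\{i:X_i(t)\le z\},\qquad z\in\ZZ,
\]
and interpolate linearly in space. Then $\partial_x\phi_N$ is the empirical density and $\phi_N(0,\cdot)-\phi_N(t,\cdot)$ is the integrated current. We also interpolate linearly between successive jump times. This changes $\phi_N$ by at most $1/N$ and will be ignored.

A \emph{profile} is a non-decreasing $1$-Lipschitz function $\phi:\RR\to\RR$ with $\phi(x+\lambda)=\phi(x)+1$. A \emph{path} is a continuous function $\phi(t,x)$ that is a profile at each time. Its density and current are $\rho=\phi_x$ and $j=-\phi_t$. We identify these functions, and $\phi_N$, with their restrictions to the window $x\in[0,2\lambda]$, which contains a full period when $N$ is large.

\paragraph{Large deviations.}
Beyond the hydrodynamic limit, the known results include the stationary fluctuations \cite{EZ24} and the mixing, transience and freezing times \cite{AC24,EM24,BEKL26}. Closest to our subject is the moderate-deviation principle of Zhao \cite{Zha25}, which concerns the stationary process at a fixed supercritical density and speeds below the hydrodynamic one. Configurations without adjacent holes can be mapped to simple exclusion \cite{AGLS23,DX25}, which puts that sector within reach of \cite{KOV89,BDGJL07}. We know of no published large-deviation principle that allows for the frozen phase. The following theorem covers all densities.

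\begin{theorem}\label{th:ldp}
Label the particles so that $\phi_N(0,0)=0$, and suppose that $\phi_N(0,\cdot)$ satisfies a large-deviation principle in $C([0,2\lambda])$ with speed $N$ and rate function $\I_0$. Then $\phi_N$ satisfies a large-deviation principle in $C([0,T]\times[0,2\lambda])$ with speed $N$ and good rate functional $\I_0(\phi(0))+\J(\phi)$. Here
\begin{equation}\label{eq:J}
\J(\phi):=\frac14\int_0^T\!\!\int_0^\lambda\frac{\big(j+a(\rho)_x\big)^2}{\chi(\rho)}\,\dd x\,\dd t,
\qquad \chi(\rho):=\rho\,a(\rho)\big(1-a(\rho)\big),
\end{equation}
if $\phi$ is a path with $j\in L^2$ and $a(\rho)\in L^2(0,T;H^1(\RR/\lambda\ZZ))$, and $\J(\phi):=\infty$ otherwise.
\end{theorem}

Throughout, $0/0=0$ and $b/0=\infty$ for $b>0$. The definition of $\J$ contains no separate irreversibility constraint. It is a consequence of finite action that the frozen phase can melt but cannot grow (Lemma~\ref{lem:melt}).

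\begin{corollary}\label{cor:density}
In the setting of Theorem~\ref{th:ldp}, the empirical density satisfies a large-deviation principle, uniformly in time and weakly in space, with good rate functional
\[
\rho\mapsto\inf\{\I_0(\phi(0))+\J(\phi):\phi_x=\rho\}.
\]
If the initial configurations are deterministic and converge, then $\phi_N$ converges to the unique path with that initial profile and $\J=0$, and the probability of any fixed deviation is exponentially small in $N$. The density of this path solves \eqref{eq:stefan}.
\end{corollary}

\paragraph{Initial conditions.}
Any convergent sequence of deterministic configurations is allowed. The limit density may be an arbitrary measurable function with values in $[0,1]$. In particular it may vanish on intervals, equal $1/2$ on a set of positive measure, or cross $1/2$ infinitely often. We treat deterministic initial conditions first and pass to random ones at the very end.

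\paragraph{Strategy and overview.}
There are two obstacles. The usual superexponential estimate is unavailable for lack of a reference measure. More seriously, the lower bound requires approximating every path of finite action by paths driven by a smooth field. Averaging a path makes the two phases overlap, so the classical convexity argument fails. The alternative of \cite{FG23} relies on a finite Fisher information, whereas $a(\rho)$ typically vanishes linearly at a moving front, where $\int a(\rho)_x^2/\chi(\rho)$ diverges.

We remove both obstacles by concentrating the frozen phase in finitely many deep traps. Section~\ref{sec:setting} recalls the exclusion process with traps of \cite{EM24}, and shows by a monotone coupling that this operation hardly changes the height function. Section~\ref{sec:rate} proves the macroscopic counterpart, which is the main step: every path is uniformly close to one with finitely many traps and no greater action. This is done by solving an obstacle problem in a tube around the given path. Between the times at which traps fill up the problem is convex, and we can regularise. As in \cite{BDGJL07,PR18}, we keep the integrated flux in the state so that these approximations act on an explicit integral. Section~\ref{sec:ldp} proves the large-deviation bounds, using a superexponential estimate from Appendix~\ref{app:super}.

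\section{Setting}\label{sec:setting}

We write $\TT=\RR/\ZZ$, $\|\cdot\|_2$ for the norm of $L^2(0,1)$, and $\|\cdot\|$ for the supremum norm on the window, or on its product with the time interval. The open $\|\cdot\|$-ball is $B_r(\phi)$. Configurations are always labelled, with an arbitrary choice of the particle labelled $0$.

\subsection{Particles and traps}

Set
\[
\xi_i:=2-(X_i-X_{i-1})\le1,\qquad \eta_i:=(\xi_i)_+,\qquad h_i:=(2i-X_i)/N .
\]
We say that $i\in\ZZ/N\ZZ$ holds a particle if $\xi_i=1$, and a trap of depth $|\xi_i|$ if $\xi_i<0$. The variable $h_i$ decreases by $1/N$ at rate $N^2\eta_i(1-\eta_{i+1})$ and increases by $1/N$ at rate $N^2\eta_{i+1}(1-\eta_i)$. Thus $\eta$ performs symmetric simple exclusion, except that a particle entering a trap disappears and reduces its depth by one. This is the mapping of Erignoux and Massouli\'e \cite{EM24}. We let $h_N(t,y):=h_{\lfloor Ny\rfloor}(t)$, whose spatial derivative is $Dh_N=N^{-1}\sum_i\xi_i\delta_{i/N}$.

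Similarly, for a profile $\phi$ with right-continuous inverse $X$ we put
\begin{equation}\label{eq:h}
h(y):=2y-X(y),\qquad Dh=u\,\dd y-m,
\end{equation}
where the second formula is the Jordan decomposition on $\TT$. Then $0\le u\le1$ and $h(y+1)=h(y)+c$ with $c:=2-\lambda$. Conversely, every $h$ with these properties comes from a profile. We call $m$ the \emph{trap measure}, and we pass freely between $\phi$ and $h$. Since profiles are $1$-Lipschitz, $|\bar h-h|\le\delta$ implies $|\bar\phi-\phi|\le\delta$. Moreover, the $L^1$ distance over one period is the same for two profiles and for their inverses, both being the area between the graphs. Hence $\phi$ is continuous in time if and only if $h$ is continuous in time with values in $L^2(0,1)$.

For a finite set $S\subset\TT$, a configuration is \emph{$S$-trapped} if it has no traps outside the sites $\lceil Ny\rceil$, $y\in S$. The dynamics preserves this property.

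\begin{lemma}\label{lem:discrete}
\begin{enumerate}[(i)]
\item Every profile is a limit of configurations. If its trap measure is supported in a finite non-empty set $S$, the configurations can be taken $S$-trapped.
\item For every profile $h$ and $\delta>0$ there is a profile $\bar h$ with finitely supported trap measure and $|\bar h-h|\le\delta$.
\item Suppose that microscopic trajectories $\phi_N$ converge uniformly to $\phi$ along a subsequence. Then $\phi$ is a path and $\sup_t\|h_N(t)-h(t)\|_2\to0$. If they are $S$-trapped, then $m(t)=\sum_{y\in S}m_y(t)\delta_y$ with $m_y$ continuous and non-increasing. In that case, uniformly in $t$, the depth of the trap at $\lceil Ny\rceil$ divided by $N$ tends to $m_y(t)$, and $N^{-1}\sum_i\eta_i(t)\delta_{i/N}\to u(t)\,\dd y$ weakly.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\lambda_N<\lambda$, let $X^N(y):=y+\frac{\lambda_N-1}{\lambda-1}(X(y)-y)$. Otherwise let $X^N(y):=X(y)+(\lambda_N-\lambda)\lfloor y-y_0\rfloor$, where $y_0$ is any point, taken in $S$ for the second claim. Then $X_i:=\lfloor NX^N(i/N)\rfloor$ is a configuration, and it converges to the profile. For the second claim, note that $X^N$ is $2$-Lipschitz between the points of $S$.

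(ii) If $m\neq0$, round the distribution function of $m$ down to a multiple of $m(\TT)/k$, with $k$ large, and keep $u$ unchanged.

(iii) As $\lambda_N\to\lambda$, the convergence is locally uniform on $\RR$. So $\phi$ is a path, and the inverses converge boundedly and in $L^1_{\rm loc}$, uniformly in $t$. In the $S$-trapped case, $Dh_N$ is the particle measure, whose limit points have density at most one, minus atoms located within $1/N$ of $S$. The mass of the atom near $y$ therefore differs by $O(\epsilon)+o(1)$ from the difference of the averages of $h_N$ over $(y-\epsilon,y)$ and $(y,y+\epsilon)$. The same holds for $m_y$ and $h$. This gives the convergence of the depths, and hence that of the particle measures.
\end{proof}

\subsection{The monotone coupling}

The next lemma is a variant of the lattice-path coupling in \cite{AC24}, with clocks attached to sites. Comparison of height functions is also the basis of the barrier method for free boundaries in \cite{DFP15}.

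\begin{lemma}\label{lem:coupling}
Two processes with the same $N$ and $L$ can be coupled so that the uniform distance between their height functions does not increase.
\end{lemma}

\begin{proof}
Give each bond of the ring one clock for jumps to the right and one for jumps to the left, and use them for both processes. Relabelling adds a multiple of $1/N$ to the height, so it suffices to show that the order $\phi_N\le\phi_N'$ is preserved. A jump across $(z,z+1)$ can violate it only if the heights agree at $z/N$. In that case
\[
\omega_z\ge\omega_z',\quad \omega_{z-1}+\omega_z\ge\omega_{z-1}'+\omega_z',\quad
\omega_{z+1}\le\omega_{z+1}',\quad \omega_{z+1}+\omega_{z+2}\le\omega_{z+1}'+\omega_{z+2}' .
\]
Hence a jump to the right, which lowers the height, is allowed in $\omega$ whenever it is allowed in $\omega'$. A jump to the left is allowed in $\omega'$ whenever it is allowed in $\omega$.
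\end{proof}

We will use this as follows. Let $\phi$ be a path, let $\PP^0$ be the law started from a sequence of configurations converging to $\phi(0)$, and let $r>0$. For $N$ large and every configuration $\omega$ whose height function is within $r$ of $\phi(0)$,
\begin{equation}\label{eq:compare}
\PP^\omega\big(B_r(\phi)\big)\le\PP^0\big(B_{3r}(\phi)\big),\qquad
\PP^0\big(B_r(\phi)\big)\le\PP^\omega\big(B_{3r}(\phi)\big).
\end{equation}

\subsection{Exponential martingales}

For a bounded function $G$ on $[0,T]\times\TT$, smooth in time, write $G_i=G(t,i/N)$. With sums over one period, set
\begin{equation}\label{eq:mart}
M^G_t:=\exp\Big(\sum_i\int_0^tG_i\,\dd h_i-\int_0^tC^G\,\dd s\Big),
\end{equation}
where
\begin{align}
C^G&:=N^2\sum_i\Big[\eta_{i+1}(1-\eta_i)(e^{G_i/N}-1)+\eta_i(1-\eta_{i+1})(e^{-G_i/N}-1)\Big]\notag\\
&\phantom{:}=-N\sum_i\eta_i(G_i-G_{i-1})+\frac12\sum_iG_i^2(\eta_i-\eta_{i+1})^2+O(1).\label{eq:comp}
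\end{align}
This is a positive martingale of mean one. Since $C^{2G}-2C^G=O(N)$, there is a constant $C$, depending on $G$ and $T$, such that
\begin{equation}\label{eq:second}
\mathbb{E}\big[(M_T^G)^2\big]\le e^{CN}.
\end{equation}

\section{Analysis of the rate functional}\label{sec:rate}

In the variable $h$, the Stefan problem is a gradient flow in $L^2$. We first rewrite $\J$ in these terms and then prove the two approximation lemmas.

\subsection{Characterisation of the domain}

Consider the affine space of functions $h$ such that $h-cy\in L^2(\TT)$. Let $E(h):=\frac12\int u^2$ if $Dh$ is a measure with Jordan decomposition $u\,\dd y-m$ and $u\in L^2$, and let $E(h):=\infty$ otherwise. We do not impose $u\le1$ here. Let $\D$ be the set of $h$ with $E(h)<\infty$, $u\in H^1(\TT)$ and $\int u\,\dd m=0$.

\begin{lemma}\label{lem:subdiff}
The functional $E$ is convex and lower semicontinuous. Its subdifferential is $\{-u_y\}$ on $\D$ and is empty elsewhere.
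\end{lemma}

\begin{proof}
We claim that
\[
E(h)=\sup\Big\{\langle Dh,v\rangle-\tfrac12\|v\|_2^2:\ v\in H^1(\TT),\ v\ge0\Big\}.
\]
If the supremum is finite, then $\langle Dh,v\rangle\le C\|v\|_2$ for $v\ge0$, so $Dh$ is a measure with positive part in $L^2$. If $E(h)<\infty$, the expression in braces equals
\[
E(h)-\tfrac12\|v-u\|_2^2-\int v\,\dd m .
\]
The last two terms can be made small because $u\,\dd y$ and $m$ are mutually singular. This proves the claim.

Thus $E(h)$ is the Legendre transform, evaluated at $h-cy$, of the convex lower semicontinuous functional $p\mapsto\min\{\frac12\|v\|_2^2-c\int v:\ v\ge0,\ -v_y=p\}$. Consequently $p\in\partial E(h)$ exactly when $p=-v_y$ for some $v$ attaining the supremum. By the last display, this means $v=u$ and $\int u\,\dd m=0$.
\end{proof}

Given $f\in L^2((0,T)\times\TT)$, we call $h$ a \emph{solution with force $f$} if $h-cy\in H^1(0,T;L^2(\TT))$, $h(t)\in\D$ for almost every $t$, and
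\begin{equation}\label{eq:forced}
h_t=u_y+f .
\end{equation}
By the theory of subdifferential flows \cite[Th.~3.6]{Bre73}, there is a unique solution for each $f$ and each initial datum with $E(h(0))<\infty$. Moreover, $E(h(t))$ is continuous in $t$, and
\begin{equation}\label{eq:energy}
\int_0^t\|h_t\|_2^2+2E(h(t))\le2E(h(0))+\int_0^t\|f\|_2^2 .
\end{equation}
It follows that $t\mapsto u(t)$ is continuous in $L^2$. Indeed, if $t_n\to t$, any weak limit of $u(t_n)$ dominates $u(t)$, while $\|u(t_n)\|_2\to\|u(t)\|_2$.

For $h,\bar h\in\D$ and $e=\bar h-h$, the measure $(\bar u-u)De=(\bar u-u)^2\dd y+\bar u\,m+u\,\bar m$ is non-negative. If $\beta$ is Lipschitz and non-decreasing, then $D\beta(e)$ has a non-negative density with respect to $De$. Integrating by parts gives
\begin{equation}\label{eq:mono}
\int\beta(e)(\bar u_y-u_y)\le0,\qquad \int e\,(\bar u_y-u_y)\le-\|\bar u-u\|_2^2 .
\end{equation}

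Put $\sigma(u):=(u(1-u))_+$. For a solution with force $f$, define
\begin{equation}\label{eq:I}
I(h):=\frac14\iint\frac{f^2}{\sigma(u)}=\sup_{G\in C^\infty}\iint\big(Gf-\sigma(u)G^2\big),
\end{equation}
and let $I(h):=\infty$ if $h$ is not a solution for any force. The integrand $f^2/\sigma(u)$ is convex on $\RR\times[0,1]$. We add a subscript when the time interval is not $[0,T]$.

\begin{proposition}\label{prop:IJ}
For every path, $\J(\phi)=I(h)$.
\end{proposition}

\begin{proof}
A profile $\phi$ pushes $\rho\,\dd x$ forward to $\dd y$, and $\dd x$ to $DX$. It is injective outside countably many intervals, on which $\rho=0$. Hence $u\,\dd y$ and $m$ are the images of $(2\rho-1)_+\dd x$ and $(1-2\rho)_+\dd x$. In particular $u\circ\phi=a(\rho)$ almost everywhere on $\{\rho>0\}$.

If $h\in\D$, then $\int u\circ\phi\,(1-2\rho)_+\dd x=0$, so the identity $u\circ\phi=a(\rho)$ also holds on $\{\rho=0\}$. Thus $a(\rho)\in H^1$ and
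\begin{equation}\label{eq:space}
a(\rho)_x=\rho\,u_y\circ\phi .
\end{equation}
Conversely, suppose that $a(\rho)\in H^1$. Its derivative vanishes almost everywhere on $\{\rho\le1/2\}$, so it equals $\rho\,w\circ\phi$ for some $w$ with $\int w^2\le2\int a(\rho)_x^2$. Then $a(\rho)=U\circ\phi$ for a primitive $U$ of $w$. This $U$ is a version of $u$, and $\int U\,\dd m=\int a(\rho)(1-2\rho)_+\dd x=0$. So $h\in\D$.

Next suppose that $X_t\in L^2$. Up to a null set, $y<\phi(t,x)$ is equivalent to $X(t,y)<x$. For a compactly supported test function $F(t,x)$, Fubini's theorem gives
\[
\iint\phi F_t\,\dd x\,\dd t=\iint\Big(\int_{X(t,y)}^\infty F_t\,\dd x\Big)\dd t\,\dd y=\iint F(t,X)X_t\,\dd t\,\dd y .
\]
Hence $j=\rho\,X_t\circ\phi=-\rho\,h_t\circ\phi$. If instead $\J(\phi)<\infty$, then $j$ vanishes on $\{\rho\le1/2\}$, so $j=\rho\,k\circ\phi$ for some $k\in L^2$. The same computation with $x$ and $y$ exchanged gives $X_t=k$.

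Therefore, if either functional is finite, $h$ is a solution and $j+a(\rho)_x=-\rho\,f\circ\phi$. Since $\chi(\rho)=\rho\,\sigma(u\circ\phi)$, the substitution $y=\phi(t,x)$ turns \eqref{eq:J} into \eqref{eq:I}.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $h^n$ be solutions with forces $f^n\rightharpoonup f$ in $L^2$. Suppose that $h^n(0)\to h(0)$ in $L^2$ with $E(h^n(0))$ bounded, and let $h$ be the solution from $h(0)$ with force $f$. Then $h^n\to h$ in $C([0,T];L^2)$ and $u^n\to u$ in $L^2$. Consequently $\J$ is lower semicontinuous.
\end{lemma}

\begin{proof}
By \eqref{eq:energy}, $h^n_t$ is bounded in $L^2$, and $|Dh^n(t)|(\TT)=2\int u^n(t)-c$ is bounded uniformly in $t$. So $e^n:=h^n-h$ is precompact in $C([0,T];L^2)$. By \eqref{eq:mono},
\[
\tfrac12\|e^n(t)\|_2^2+\int_0^t\|u^n-u\|_2^2\le\tfrac12\|e^n(0)\|_2^2+\int_0^t\!\!\int(f^n-f)e^n\longrightarrow0 .
\]
For the last claim, a bound on $I$ bounds the force in $L^2$, and each integral under the supremum in \eqref{eq:I} passes to the limit.
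\end{proof}

The next lemma shows that finite action enforces irreversibility.

\begin{lemma}\label{lem:melt}
Let $h$ be a solution with $I(h)<\infty$ and $u(0)\le1$. Then:
\begin{enumerate}[(i)]
\item $u\le1$, so that $h$ is a path;
\item $m(t)\le m(s)$ whenever $s\le t$;
\item if the support of $m$ is a fixed finite set $S$ during a time interval, then on that interval $h(t,y+)$ is non-decreasing and $h(t,y-)$ is non-increasing in $t$, for each $y\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta$ be bounded, Lipschitz and non-decreasing with $\theta(0)=0$, and let $\Theta(u)=\int_0^u\theta$. Fix $s<t$. Let $\psi\ge0$ be piecewise smooth on $\TT$, with jumps only at points where $u(r,\cdot)$ vanishes for almost every $r\in(s,t)$.

For such $r$, the function $\psi\theta(u(r))$ belongs to $H^1(\TT)$, is non-negative, and vanishes $m(r)$-almost everywhere. By convexity of $\Theta$, for any $r'$,
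\[
\int\psi\big[\Theta(u(r))-\Theta(u(r'))\big]\le\int\psi\theta(u(r))\,D\big(h(r)-h(r')\big)
=-\int\big(\psi\theta(u(r))\big)_y\big(h(r)-h(r')\big).
\]
Take $r'=\max(r-\epsilon,s)$, integrate over $r\in(s,t)$, divide by $\epsilon$ and let $\epsilon\to0$. Since $u$ is continuous in $L^2$, we obtain
\begin{equation}\label{eq:chain}
\int\psi\big[\Theta(u(t))-\Theta(u(s))\big]\le-\int_s^t\!\!\int\Big[\psi\theta'(u)\,u_y(u_y+f)+\psi'\theta(u)\,h_t\Big].
\end{equation}

For (i), take $s=0$, $\psi=1$ and $\theta(u)=\min((u-1)_+,1)$. As $f=0$ on $\{u\ge1\}$, the right-hand side is non-positive.

Now take $\theta(u)=\min(u/\epsilon,1)$. Then
\[
-\theta'(u)\,u_y(u_y+f)\le\one_{\{0<u<\epsilon\}}\frac{f^2}{4\sigma(u)},
\]
whose integral tends to zero with $\epsilon$. Also $h_t=u_y+f=0$ almost everywhere on $\{u=0\}$. In the limit, \eqref{eq:chain} becomes
\[
\int\psi\,\big(u(t)-u(s)\big)+\int\psi'\,\big(h(t)-h(s)\big)\le0 .
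\]
For smooth $\psi$ the left-hand side is $\int\psi\,\dd(m(t)-m(s))$, which proves (ii). For (iii), let $\psi$ be affine on an arc $(y_0,y_1)$ between consecutive points of $S$ and zero elsewhere. On this arc $u=h_y$, so $\psi(y_1-)h(t,y_1-)-\psi(y_0+)h(t,y_0+)$ is non-increasing in $t$. Let $\psi$ vanish at one end or the other.
\end{proof}

\subsection{Approximation by regular curves}

A \emph{regular curve} is a path whose initial trap measure has finite support, and whose force is $f=2\sigma(u)G$ for a smooth function $G$.

The first approximation makes the number of traps finite. We start a second system nearby and let it feel the force of the given path only when it touches the wall of a tube around that path. At such points the two slopes agree, so the force costs the same in both systems. That an obstacle exerts no more force than is needed to produce its own motion is a principle familiar from Lewy and Stampacchia \cite{LS69}.

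\begin{lemma}[Approximation I]\label{lem:shadow}
For every path $h$ with $I(h)<\infty$ and every $\delta>0$, there is a path $\bar h$ whose initial trap measure has finite support, such that
\[
|\bar h-h|\le\delta\qquad\text{and}\qquad I(\bar h)\le I(h).
\]
\end{lemma}

\begin{proof}
Choose $\bar h(0)$ by Lemma~\ref{lem:discrete}(ii), and let $f$ be the force of $h$. The set $K:=\{F\in L^2:|F|\le|f|\}$ is convex, and it is compact and metrisable in the weak topology. For $F\in K$, let $h^F$ be the solution from $\bar h(0)$ with force $F$, put $e^F:=h^F-h$, and define
\[
\Phi(F):=\big\{\vartheta f:\ \vartheta\text{ measurable},\ \one_{\{|e^F|>\delta\}}\le\vartheta\le\one_{\{|e^F|\ge\delta\}}\big\}.
\]
This is a non-empty convex subset of $K$.

The graph of $\Phi$ is closed. Indeed, let $F_n\rightharpoonup F$ and $\vartheta_nf\in\Phi(F_n)$. By Lemma~\ref{lem:stable}, along a subsequence $e^{F_n}\to e^F$ almost everywhere and $\vartheta_n\to\vartheta$ weakly-$*$ in $L^\infty$. Then $\vartheta=1$ on $\{|e^F|>\delta\}$ and $\vartheta=0$ on $\{|e^F|<\delta\}$. By the Kakutani--Fan--Glicksberg theorem \cite{Gli52}, there is therefore a fixed point $\bar f=\vartheta f\in\Phi(\bar f)$. Let $\bar h:=h^{\bar f}$ and $e:=\bar h-h$.

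Put $\beta(e):=\operatorname{sign}(e)(|e|-\delta)_+$. The two forces agree wherever $\beta(e)\ne0$, so \eqref{eq:mono} gives
\[
\frac{\dd}{\dd t}\,\frac12\|\beta(e)\|_2^2=\int\beta(e)(\bar u_y-u_y)\le0 .
\]
Thus $|e|\le\delta$ at all times, and $\bar f$ vanishes outside the contact set $\{|e|=\delta\}$.

The pointwise derivative of a function of bounded variation vanishes almost everywhere on each level set. The pointwise derivatives of $\bar h(t)$ and $h(t)$ have positive parts $\bar u(t)$ and $u(t)$. Hence $\bar u=u$ almost everywhere on the contact set, and
\[
I(\bar h)=\frac14\iint_{\{|e|=\delta\}}\frac{\vartheta^2f^2}{\sigma(u)}\le I(h).
\]
Finally, $\bar h$ is a path by Lemma~\ref{lem:melt}(i).
\end{proof}

The second approximation applies as long as no trap fills up. We compress the path slightly so that it does not reach the traps. The particles that it absorbs are then released and allowed to diffuse over the remaining distance. To make room for them we scale the path down and add a small positive profile, as in \cite[Sec.~3.2]{PR18}.

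\begin{lemma}[Approximation II]\label{lem:smooth}
Let $h$ be a path on $[0,\tau]$ of finite action, such that the support of $m(t)$ is a fixed finite set $S$, possibly empty. For $0<\tau'<\tau$ and $\delta>0$ there is a regular curve $\bar h$ on $[0,\tau']$ with
\[
|\bar h-h|\le\delta\qquad\text{and}\qquad I_{[0,\tau']}(\bar h)\le I_{[0,\tau]}(h)+\delta .
\]
\end{lemma}

\begin{proof}
On each arc of $\TT\setminus S$, the function $h$ is uniformly continuous in $(t,y)$. First replace $h(t)$ by the average of $h(t+r)$ against a smooth probability density supported in $r\in(0,s)$, where $s<(\tau-\tau')/2$ is small. This changes $h$ uniformly little. It preserves \eqref{eq:forced}, the vanishing of $u$ on $S$ and the monotonicity in Lemma~\ref{lem:melt}(iii). By convexity it does not increase the action. We keep the notation $h$, $u$, $f$ for the averaged functions, which are smooth in time.

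If $S=\emptyset$, then $c=\int u\in[0,1]$. For $c\in\{0,1\}$ we have $u\equiv c$ and $f=0$, so $h$ is already regular. Otherwise, mollify in space and take $(1-\alpha)h+\alpha cy$ with $\alpha$ small. The result is smooth, its slope stays away from $0$ and $1$, and its action is no greater. So it is the required curve.

Now let $S\ne\emptyset$. We treat each arc separately, in coordinates in which it is $(-\ell,\ell)$. The functions $p(t):=h_t(t,-\ell+)$ and $q(t):=-h_t(t,\ell-)$ are non-negative, smooth and bounded. Fix a small $\alpha>0$. Below, $\epsilon$ is chosen last and constants do not depend on it.

\emph{Compression.} With $\kappa=1-\epsilon$, replace $h$ by $\kappa h(t/\kappa^2,y/\kappa)$ on $|y|<\kappa\ell$, and extend it to $y\in\RR$ by its boundary values. For small $\epsilon$ this is defined for $t\le\tau'$. The slope becomes $u(t/\kappa^2,y/\kappa)$ and the force $\kappa^{-1}f(t/\kappa^2,y/\kappa)$, both extended by zero. The action is multiplied by $\kappa$. Equation \eqref{eq:forced} holds on $\RR$ with the additional term
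\[
\kappa^{-1}p(t/\kappa^2)\one_{\{y<-\kappa\ell\}}-\kappa^{-1}q(t/\kappa^2)\one_{\{y>\kappa\ell\}},
\]
which is non-increasing in $y$.

\emph{Smoothing and dilution.} Convolve with a smooth probability density $k$ supported in $|y|<\epsilon\ell/2$, and multiply by $1-\alpha$. We obtain smooth functions with
\[
H_t=w_y+F+R,\qquad w=H_y\in[0,1-\alpha].
\]
Here $w$ and $F$ vanish for $|y|\ge(1-\epsilon/2)\ell$. By convexity, $\frac14\iint F^2/\sigma(w)$ is at most the action of $h$ on the arc. The function $R$ is bounded uniformly in $\epsilon$, vanishes for $|y|\le(1-3\epsilon/2)\ell$, and satisfies
\begin{equation}\label{eq:R}
0\le-R_y\le C\big(k(y+\kappa\ell)+k(y-\kappa\ell)\big).
\end{equation}

\emph{Release.} Let $z$ solve $z_t=z_{yy}-R$ on $(-\ell,\ell)$ with Neumann boundary conditions and $z(0,y)=\frac{2\ell\epsilon}{\pi}\sin\frac{\pi y}{2\ell}$. Then $v:=z_y$ solves $v_t=v_{yy}-R_y$ with zero boundary values and $v(0,y)=\epsilon\cos\frac{\pi y}{2\ell}$. By the maximum principle, $v>0$ in the open arc.

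The Green function of the interval is bounded by the distance of its pole to the boundary. So the stationary solution whose source is the right-hand side of \eqref{eq:R} is at most $C\epsilon$, and comparison gives $v\le C\epsilon$. Since $\int|R|\,\dd y\le C\epsilon$, the mean of $z$ is $O(\epsilon)$. Hence $|z|\le C\epsilon$.

Set $\bar h:=H+z$ and $\bar u:=w+v$. Then $\bar h_t=\bar u_y+F$, and $\bar u$ vanishes at $\pm\ell$. For small $\epsilon$ we have $0<\bar u<1$ in the open arc, so $G:=F/(2\sigma(\bar u))$ is smooth and vanishes near $\pm\ell$. Since $1-w\ge\alpha$,
\[
\sigma(\bar u)\ge w(1-w-v)\ge(1-C\epsilon/\alpha)\,\sigma(w).
\]
Choosing $s$, $\alpha$ and then $\epsilon$ small gives both required bounds.

It remains to put the arcs together. The masses of the original traps are at least $\min_{y\in S}m_y(\tau)>0$, so a uniformly small perturbation still jumps downwards at every point of $S$. As $\bar u$ vanishes on $S$, we have $\bar h(t)\in\D$ for almost every $t$. Thus $\bar h$ is a regular curve.
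\end{proof}

\section{Large deviations}\label{sec:ldp}

After establishing exponential tightness, we study systems with finitely many traps by a change of measure. The lower and upper bounds for general initial profiles then follow from the approximation lemmas and the coupling.

\subsection{Exponential tightness}

\begin{lemma}\label{lem:tight}
For every $\gamma>0$,
\[
\lim_{\tau\to0}\limsup_{N\to\infty}\sup_\omega\frac1N\log\PP^\omega\Big(\sup_{t\le\tau}\|\phi_N(t)-\phi_N(0)\|>\gamma\Big)=-\infty .
\]
Consequently $\phi_N$ is exponentially tight whenever $\phi_N(0,0)$ is bounded.
\end{lemma}

\begin{proof}
The difference $\phi_N(t)-\phi_N(0)$ is periodic and $1$-Lipschitz. Its $L^1$ norm over a period equals that of $e:=h_N(t)-h_N(0)$, so it suffices to control the latter. The total variation of $e$ is at most $2(2+\lambda_N)$. By the compact embedding of $BV$ in $L^1$, it then suffices to control $N^{-1}\sum_iG_i\,(h_i(t)-h_i(0))$ for finitely many smooth functions $G$ on $\TT$.

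For $A>0$, formula \eqref{eq:comp} gives $|C^{\pm AG}|\le C_AN$. By Doob's inequality for $M^{\pm AG}$, the probability that the above quantity exceeds $\gamma'$ in absolute value before time $\tau$ is at most $2\exp(-N(A\gamma'-C_A\tau))$. Let $\tau\to0$ and then $A\to\infty$. Exponential tightness follows from the Markov property, a union bound over time intervals of length $\tau$, and the Arzel\`a--Ascoli theorem.
\end{proof}

\subsection{Finitely many traps}

In this subsection $S$ is finite and the initial configurations are deterministic, $S$-trapped and convergent. Let $\A$ be the set of paths that start from their limit and satisfy $m(t)=\sum_{y\in S}m_y(t)\delta_y$ with each $m_y$ non-increasing. By Lemma~\ref{lem:discrete}(iii),
\begin{equation}\label{eq:outside}
\phi\notin\A\quad\Longrightarrow\quad\PP\big(B_r(\phi)\big)=0\quad\text{for small $r$ and large $N$}.
\end{equation}

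To detect the boundary condition at the traps we need discontinuous test functions. We call $G$ \emph{admissible} for $h\in\A$ if it has the following two properties.
\begin{itemize}
\item It is right-continuous in $y$, and smooth up to the boundary on the product of $[0,T]$ with each arc of $\TT\setminus S$.
\item For each $y\in S$, either $G$ is smooth across $y$ at all times, or it is so from some time $t_y$ onwards, where $m_y(t_y)>0$.
\end{itemize}
Admissible functions form a linear space containing all smooth functions. With spatial integrals over $(0,1)$ and $G_y$ the piecewise derivative, define
\[
\Lambda_G(h):=\Big[\int Gh\,\dd y\Big]_0^T+\iint\big(-G_th+G_yu-\sigma(u)G^2\big).
\]
If $h$ is a solution with force $f$ and $G$ is smooth, then $\Lambda_G(h)=\iint(Gf-\sigma(u)G^2)$.

\begin{lemma}\label{lem:local}
Let $G$ be admissible for $\phi\in\A$, and let $\gamma,A>0$. There are $r>0$ and events $\E_N$ such that, for large $N$, we have $\PP(\E_N^c)\le e^{-AN}$ and
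\[
\big|N^{-1}\log M^G_T-\Lambda_G(h)\big|\le\gamma\qquad\text{on }\E_N\cap\{\phi_N\in B_r(\phi)\}.
\]
\end{lemma}

\begin{proof}
Let $u^\epsilon$ be the spatial average of $u$ over a window of radius $\epsilon$. Choose $\epsilon$ so small that $\iint G^2|\sigma(u^\epsilon)-\sigma(u)|\le\gamma/3$. By Proposition~\ref{prop:super} we may also require that the event $\E_N:=\{|V^{G^2}_{N,\epsilon}|\le\gamma/3\}$ has the stated probability.

For small $r$ and large $N$, Lemma~\ref{lem:discrete}(iii) shows that on $\{\phi_N\in B_r(\phi)\}$ the trap at $\lceil Ny\rceil$ has positive depth up to time $t_y$. So $\eta_{\lceil Ny\rceil}=0$ whenever $G$ is not smooth across $y$, and the jumps of $G$ do not contribute to the first sum in \eqref{eq:comp}. Integrate by parts in time in \eqref{eq:mart}. On $\E_N$, replace the second sum in \eqref{eq:comp} by the corresponding function of the block averages, at the price of an error $\gamma/3$. By Lemma~\ref{lem:discrete}(iii) again, the resulting expression tends to $\Lambda_G(h)$, with $\sigma(u^\epsilon)$ in place of $\sigma(u)$, as $N\to\infty$ and $r\to0$.
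\end{proof}

\begin{proposition}\label{prop:finite}
For every $\phi$,
\[
\lim_{r\to0}\limsup_{N\to\infty}\frac1N\log\PP\big(B_r(\phi)\big)\le-\J(\phi).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:outside} we may assume that $\phi\in\A$. Since $M_T^G$ has mean one, Lemma~\ref{lem:local} bounds the left-hand side by $-K$, where $K$ is the supremum of $\Lambda_G(h)$ over admissible $G$. We show that $I(h)\le K$ when $K<\infty$.

Let $\ell(G)$ be the linear part of $\Lambda_G(h)$. Optimising over multiples of $G$ gives $\ell(G)^2\le4K\iint\sigma(u)G^2$. By the Riesz representation theorem, $\ell(G)=\iint Gf$ for some $f$ with $\frac14\iint f^2/\sigma(u)\le K$. In particular $f\in L^2$.

Divide $[0,T]$ into finitely many intervals, in the interior of each of which the support $S'$ of $m(t)$ is constant. Fix one such interval and an arc of $\TT\setminus S'$. On this arc $h_y=u$. Every $G$ that is smooth on the closed arc, zero outside it, and compactly supported in the open time interval is admissible, and for such $G$
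\[
\iint(-G_th+G_yh_y)=\iint Gf .
\]
So $h$ is a weak solution of $h_t=h_{yy}+f$ with Neumann boundary conditions, or periodic ones if $S'=\emptyset$. It is continuous in time, and its initial value lies in $H^1$. By uniqueness and maximal $L^2$ regularity for the heat equation, $h_t$ and $h_{yy}$ belong to $L^2$, and $u=h_y$ vanishes at the ends of the arc for almost every $t$. Hence $h(t)\in\D$ for almost every $t$, and $h$ is a solution with force $f$. This gives $\J(\phi)=I(h)\le K$.
\end{proof}

\subsection{Lower bound}

Call a path $\phi$ on a time interval $[s,t]$ \emph{attainable} if, for every $r>0$ and every sequence of configurations at time $s$ that converges to $\phi(s)$,
\[
\liminf_{N\to\infty}\frac1N\log\PP\big(B_r(\phi)\big)\ge-\J_{[s,t]}(\phi).
\]
By \eqref{eq:compare}, it is enough to check this for one such sequence.

\begin{proposition}\label{prop:lower}
Every path is attainable.
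\end{proposition}

\begin{proof}
Attainability is preserved by three operations.
\begin{enumerate}[(a)]
\item \emph{Limits.} If attainable paths $\phi^k$ converge uniformly to $\phi$ and $\limsup_k\J(\phi^k)\le\J(\phi)$, then $\phi$ is attainable. This follows from \eqref{eq:compare}.
\item \emph{Concatenation.} A path that is attainable on $[s,t]$ and on $[t,t']$ is attainable on $[s,t']$. This follows from the Markov property at time $t$ and \eqref{eq:compare}.
\item \emph{Endpoints.} A path on $[s,t]$ that is attainable on $[s,t']$ for all $t'<t$ is attainable on $[s,t]$. Indeed, if $t-t'$ is small, Lemma~\ref{lem:tight} shows that the process moves by less than $r$ during $[t',t]$ with probability at least $1/2$.
\end{enumerate}
Let $\J(\phi)<\infty$. By (a) and Lemma~\ref{lem:shadow}, we may assume that $m(0)$ has finite support. By Lemma~\ref{lem:melt}(ii) and the continuity of the masses $m_y$, there are times $0=t_0<\dots<t_n=T$ such that the support of $m(t)$ is constant on each $[t_{k-1},t_k)$.

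Fix $t_{k-1}<\tau'<t_k$. Apply Lemma~\ref{lem:smooth} on $[t_{k-1},\tau]$, and let $\tau\downarrow\tau'$ and $\delta\to0$. This approximates $\phi$ on $[t_{k-1},\tau']$ by regular curves in the sense of (a). Regular curves are attainable by Lemma~\ref{lem:regular} below, so (a), (c) and (b) complete the proof.
\end{proof}

\begin{lemma}\label{lem:regular}
Every regular curve is attainable.
\end{lemma}

\begin{proof}
Let $\bar\phi$ be a regular curve, say on $[0,T]$, with force $2\sigma(\bar u)G$. Choose a finite non-empty set $S$ containing the support of $\bar m(0)$, and $S$-trapped initial configurations converging to $\bar\phi(0)$. Then $\bar\phi\in\A$ by Lemma~\ref{lem:melt}.

We first show that
\begin{equation}\label{eq:exposed}
\Lambda_G(\bar h)=I(\bar h),\qquad \Lambda_G(h)<I(h)\quad\text{for all }h\in\A\setminus\{\bar h\}.
\end{equation}
If $I(h)<\infty$, then $I(h)-\Lambda_G(h)=\frac14\iint(f-2\sigma(u)G)^2/\sigma(u)$. This vanishes exactly when $f=2\sigma(u)G$. In that case, since $\sigma$ is $1$-Lipschitz on $[0,1]$, the difference $e=\bar h-h$ satisfies
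\[
\frac{\dd}{\dd t}\,\frac12\|e\|_2^2\le-\|\bar u-u\|_2^2+2\|G\|_\infty\|\bar u-u\|_2\|e\|_2\le\|G\|_\infty^2\|e\|_2^2
\]
by \eqref{eq:mono}. So $e=0$, which proves \eqref{eq:exposed}.

Let $\QQ:=M_T^G\,\PP$. By \eqref{eq:second} and the Cauchy--Schwarz inequality, $\QQ(\,\cdot\,)\le e^{CN/2}\PP(\,\cdot\,)^{1/2}$. Hence there is a compact set of $\QQ$-probability tending to one, and $\QQ(\E_N^c)\to0$ in Lemma~\ref{lem:local} once $A>C$.

Every $\phi\ne\bar\phi$ has a neighbourhood whose $\QQ$-probability tends to zero. For $\phi\notin\A$ this is \eqref{eq:outside}. For $\phi\in\A$, Lemma~\ref{lem:local} gives
\[
\QQ\big(B_r(\phi)\cap\E_N\big)\le e^{N(\Lambda_G(h)+\gamma)}\,\PP\big(B_r(\phi)\big).
\]
By Proposition~\ref{prop:finite} and \eqref{eq:exposed}, this tends to zero when $\gamma$ and $r$ are small. A finite covering now shows that $\QQ(B_r(\bar\phi))\to1$ for every $r>0$.

Finally, apply Lemma~\ref{lem:local} at $\bar\phi$. For small $r$ and large $N$,
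\[
\PP\big(B_r(\bar\phi)\big)\ge e^{-N(\Lambda_G(\bar h)+\gamma)}\,\QQ\big(B_r(\bar\phi)\cap\E_N\big)=e^{-N(\J(\bar\phi)+\gamma)}(1-o(1)).
\]
As $\gamma$ is arbitrary, $\bar\phi$ is attainable.
\end{proof}

\subsection{Upper bound}

\begin{proposition}\label{prop:upper}
For every convergent sequence of initial configurations and every $\phi$,
\[
\lim_{r\to0}\limsup_{N\to\infty}\frac1N\log\PP\big(B_r(\phi)\big)\le-\J(\phi).
\]
\end{proposition}

\begin{proof}
Fix $r>0$. By Lemma~\ref{lem:discrete}(i) and (ii), there are a finite set $S$ and $S$-trapped configurations converging to a profile within $r$ of the given initial profile. By Lemma~\ref{lem:coupling}, the process $\phi_N'$ started from them can be coupled to stay within $2r$ of $\phi_N$ when $N$ is large. Proposition~\ref{prop:finite} and exponential tightness give the upper bound for $\phi_N'$ on closed sets. Therefore
\[
\limsup_{N\to\infty}\frac1N\log\PP\big(\phi_N\in B_r(\phi)\big)\le-\inf\{\J(\phi'):\|\phi'-\phi\|\le3r\}.
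\]
Let $r\to0$ and use the lower semicontinuity from Lemma~\ref{lem:stable}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ldp}]
If $\phi$ is not a path, a small ball around it has probability zero for large $N$. If $\phi$ is a path, let $\PP^0$ be the law started from configurations converging to $\phi(0)$. Put $\mu_N(r):=\PP(\|\phi_N(0)-\phi(0)\|<r)$. Conditioning on the initial configuration and using \eqref{eq:compare}, we obtain for large $N$
\[
\PP\big(B_r(\phi)\big)\le\mu_N(r)\,\PP^0\big(B_{3r}(\phi)\big),\qquad
\PP\big(B_{3r}(\phi)\big)\ge\mu_N(r)\,\PP^0\big(B_r(\phi)\big).
\]
By Propositions~\ref{prop:lower} and~\ref{prop:upper}, the upper and lower limits of $N^{-1}\log\PP(B_r(\phi))$ both tend to $-\I_0(\phi(0))-\J(\phi)$ as $r\to0$. This is a weak large-deviation principle \cite[Th.~4.1.11]{DZ98}. Exponential tightness turns it into a full one with a good rate functional \cite[Lem.~1.2.18]{DZ98}.
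\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:density}]
The first claim follows from the contraction principle. For the second, the zeros of $\J$ are the paths with force zero. By Lemma~\ref{lem:melt}(i) and the well-posedness of \eqref{eq:forced}, there is exactly one for each initial profile. It satisfies $j=-a(\rho)_x$, hence \eqref{eq:stefan}. A good rate functional is bounded away from zero outside any neighbourhood of its unique zero.
\end{proof}

\appendix
\section{A superexponential estimate in the presence of traps}\label{app:super}

For a bounded function $W$, let
\[
V^W_{N,\epsilon}:=\int_0^T\frac1N\sum_iW(t,i/N)\Big[\tfrac12(\eta_i-\eta_{i+1})^2-\sigma(\eta_i^{\epsilon N})\Big]\dd t,
\]
where $\eta_i^{\epsilon N}$ is the average of $\eta$ over the sites within distance $\epsilon N$ of $i$. Suppose first that $\eta$ is the symmetric simple exclusion process on $\ZZ/N\ZZ$, with exchange rate $N^2$, and that $W$ is continuous. Then for every $\gamma>0$,
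\begin{equation}\label{eq:KOV}
\lim_{\epsilon\to0}\limsup_{N\to\infty}\frac1N\log\PP\big(|V^W_{N,\epsilon}|>\gamma\big)=-\infty
\end{equation}
by \cite{KOV89}, see also \cite[Ch.~10, Th.~3.1]{KL99}. This holds uniformly in the initial configuration, since each one has probability $2^{-N}$ under the invariant Bernoulli measure of density $1/2$. We transfer the estimate to finitely many traps by comparing the two processes over short times.

\begin{proposition}\label{prop:super}
Let $S$ be finite, and let $W$ be bounded and continuous outside $[0,T]\times S$. Then \eqref{eq:KOV} holds for the process with traps, started from any sequence of $S$-trapped configurations.
\end{proposition}

\begin{proof}
Cutting off $W$ in a small neighbourhood of $S$ changes $V^W_{N,\epsilon}$ by a deterministically small amount. We may thus assume that $W$ is continuous and vanishes near $S$. Choose a smooth $\psi:\TT\to[0,1]$ that vanishes near $S$ and equals one on a neighbourhood of the spatial support of $W$.

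Construct $\eta$ by exchanging the values across each bond at rate $N^2$, and deleting any particle that lands in a trap. Divide $[0,T]$ into intervals of length $\tau$. On each of them, let $\zeta$ start from the current value of $\eta$ and follow the same exchanges without deletions. Then $\zeta$ is a simple exclusion process and $d_i:=\zeta_i-\eta_i\in\{0,1\}$. Put $Y:=\sum_i\psi_id_i$, where $\psi_i=\psi(i/N)$.

For large $N$, deletions occur only where $\psi=0$ and do not affect $Y$. An exchange across $(i,i+1)$ changes $Y$ by $(\psi_{i+1}-\psi_i)(d_i-d_{i+1})$. A Taylor expansion and a summation by parts show that the generator applied to $e^{AY}$ is at most $C_ANe^{AY}$. Since $Y$ starts at zero, the probability that it exceeds $\gamma'N$ during the interval is at most
\[
\exp\big(-N(A\gamma'-C_A\tau)\big).
\]

For small $\epsilon$, the integrands in $V^W_{N,\epsilon}$ for $\eta$ and for $\zeta$ differ by at most $CY/N$, where $C$ depends only on $\|W\|_\infty$. Take $\gamma'=\gamma/(2CT)$. Given $B>0$, choose $A$ and then $\tau$ so that $A\gamma'-C_A\tau\ge B$ and $T/\tau$ is an integer. If $Y\le\gamma'N$ on all intervals, then $|V^W_{N,\epsilon}|>\gamma$ forces the corresponding integral for $\zeta$ to exceed $\gamma\tau/(2T)$ in absolute value on one of them. By \eqref{eq:KOV} for $\zeta$ and a union bound, the double upper limit for $\eta$ is at most $-B$. Since $B$ is arbitrary, this proves the claim.
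\end{proof}

\end{document}
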